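\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\sar}{\mathrm{ar}^{\star}}
\newcommand{\cen}{\circledast}
\newcommand{\G}{\mathscr{G}}

\title{Short proofs for rainbow $K_4$ and rainbow cycles\\ in star-coloured graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A star-colouring is an edge-colouring whose colour classes are all stars. Lo, Markstr\"om, Mubayi, Staden, Stein and Weber proved, by a long structural argument, that the largest number of colours in a star-colouring of $K_n$ with no rainbow $K_4$ is $2n-3$. We give a self-contained proof of about one page, based on counting the colours that are used exactly once. We also give a shorter proof of their exact result for cycles, including the description of the extremal colourings.
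\end{abstract}

\section{Introduction}

An edge-coloured graph is \emph{rainbow} if no two of its edges have the same colour, and it is \emph{star-coloured} if the edges of each colour form a star. Given a graph $H$ containing a cycle, the \emph{star-anti-Ramsey number} of $H$ is
$$
\sar(n,H) := \max\{s : \text{some star-colouring of $K_n$ with $s$ colours has no rainbow $H$}\}.
$$
Lo, Markstr\"om, Mubayi, Staden, Stein and Weber~\cite{LMMSSW} introduced this parameter and determined it for several graphs $H$. Their hardest case is $H=K_4$, and the main purpose of this paper is to give a short proof in that case.

\subsection{Background}

The corresponding problem for arbitrary colourings goes back to Erd\H{o}s, Simonovits and S\'os~\cite{ESS}. There, one can use $\lfloor n^2/4\rfloor+1$ colours and still avoid a rainbow $K_4$. Axenovich and Iverson~\cite{AI} studied colourings in which a monochromatic subgraph is also forbidden. Their results give the asymptotic value of $\sar(n,K_k)$, which is quadratic in $n$, for every $k\ge5$. For $K_4$, a theorem of Jungi\'c, Kaiser and Kr\'al'~\cite{JKK} on colourings without a monochromatic clique implies that $\sar(n,K_4)=O(n^{3/2})$. Rainbow cycles in the presence of a forbidden monochromatic subgraph were studied by Axenovich and Choi~\cite{AC}.

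\subsection{Results}

We give new proofs of the following two theorems, which are Theorems~1.5 and~1.4 of~\cite{LMMSSW}. The results of that paper on $K_4^-$, $K_5^-$ and joins of trees are not treated here.

\begin{theorem}[\cite{LMMSSW}]\label{th:K4}
If $n\ge4$, then $\sar(n,K_4)=2n-3$.
\end{theorem}

The proof in~\cite{LMMSSW}, which is the only earlier one we know of, covers the vertex set by three overlapping sets that between them span all but at most one of the colours. Finding these sets takes a structure theorem for oriented complete multipartite graphs and two iterative procedures for moving vertices between the sets. Our proof needs no such decomposition. It consists of one double count and two lemmas of a few lines each.

The double count itself is a known device. The number of colours lost on deleting a vertex is the `colour saturated degree' of Li, Ning, Xu and Zhang~\cite{LNXZ}. Its sum over all vertices is used to count the colours appearing once in, for example,~\cite{LPY} and the proof for $K_4^-$ in~\cite[Section~5]{LMMSSW}. What we add is that, in a smallest counterexample to Theorem~\ref{th:K4}, the edges with these colours can form at most one cycle.

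To state the second theorem, let $n\ge k\ge3$. Partition $V(K_n)$ into sets $A$ and $B$ with $|B|=k-1$, and take a tournament on $A$ with no directed cycle of length $k$. For each $v\in A$, use a colour $c_v$ on the edges from $v$ to its outneighbours and on all edges from $v$ to $B$. Give every edge inside $B$ a colour of its own. We call the result a \emph{$k$-standard colouring}.

\begin{theorem}[\cite{LMMSSW}]\label{th:cycle}
If $n\ge k\ge3$, then $\sar(n,C_k)=n+\binom{k-2}{2}-1$. The star-colourings of $K_n$ with this many colours and no rainbow $C_k$ are exactly the $k$-standard colourings.
\end{theorem}

In~\cite{LMMSSW} this is proved by induction on $n$, using a second induction which finds a rainbow Hamilton cycle. We instead read off the set $B$ from one maximal cycle. The ways in which we lengthen a cycle are not new. They appear in work of R.~Li~\cite{Li} on properly coloured cycles, and are analogues of the steps in the usual proof of Moon's theorem~\cite{Moon}.

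\subsection{Organisation and notation}

Section~\ref{sec:prelim} collects some basic facts and Section~\ref{sec:lower} gives the constructions. Theorems~\ref{th:K4} and~\ref{th:cycle} are proved in Sections~\ref{sec:K4} and~\ref{sec:cycles}, which are independent of each other. Section~\ref{sec:conclude} contains a consequence for the extremal colourings for $K_4$.

Let $\G$ be a star-coloured graph. As in~\cite{LMMSSW}, $C(\G)$ is its set of colours and $c(uv)$ is the colour of the edge $uv$. A \emph{centre} of a colour is a vertex lying in every edge of that colour, and $\cen(v)$ is the number of colours of which $v$ is a centre. An edge is \emph{single} if no other edge has its colour. We write $F(\G)$ for the spanning subgraph formed by the single edges.

\section{Preliminaries}\label{sec:prelim}

The colour of a single edge has two centres, and every other colour has exactly one. If two edges have the same colour, then they share a vertex, and this vertex is the only centre of the colour. In particular, a subgraph of $\G$ is rainbow as soon as any two of its edges that meet have different colours. We use these facts without further comment.

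A colour appears in $\G-v$ precisely when $v$ is not one of its centres. So if $\G$ has $n$ vertices, then the colour of a single edge appears in $n-2$ of the graphs $\G-v$, and any other colour appears in $n-1$ of them. That is,
\begin{equation}\label{eq:count}
\sum_{v\in V(\G)}|C(\G-v)|=(n-1)|C(\G)|-e(F(\G)).
\end{equation}

The only result we quote is the following, and it is needed only for Theorem~\ref{th:cycle}.

\begin{theorem}[Moon~\cite{Moon}]\label{th:Moon}
Let $m\ge k\ge3$. Every strongly connected tournament on $m$ vertices contains a directed cycle of length $k$.
\end{theorem}

\section{Lower bounds}\label{sec:lower}

Both constructions are taken from~\cite{LMMSSW}, and we verify them for completeness.

\begin{lemma}\label{lm:lowerK4}
If $n\ge4$, then $\sar(n,K_4)\ge2n-3$.
\end{lemma}

\begin{proof}
Let the vertices be $v_1,\dots,v_n$. For $i<j<n$, give $v_iv_j$ colour $i$, and give each edge at $v_n$ a new colour of its own. This is a star-colouring with $(n-2)+(n-1)$ colours. Every $K_4$ contains vertices $v_i,v_j,v_\ell$ with $i<j<\ell<n$, and then $c(v_iv_j)=c(v_iv_\ell)$.
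\end{proof}

\begin{lemma}\label{lm:lowercycle}
Every $k$-standard colouring of $K_n$ is a star-colouring with $n+\binom{k-2}{2}-1$ colours and no rainbow $C_k$.
\end{lemma}

\begin{proof}
Each colour class is a star, and there are $n-k+1+\binom{k-1}{2}=n+\binom{k-2}{2}-1$ of them. Suppose that $Q$ is a rainbow $k$-cycle with $a$ vertices in $A$. Then $a\ge1$, since $|B|<k$. The edges of $Q$ that meet $A$ use only the colours $c_v$ with $v\in V(Q)\cap A$, so there are at most $a$ such edges. This forces $V(Q)\subseteq A$. Each vertex of $Q$ is then the tail of exactly one edge of $Q$, so $Q$ is a directed $k$-cycle in the tournament, a contradiction.
\end{proof}

\section{$K_4$: proof of Theorem~\ref{th:K4}}\label{sec:K4}

\subsection{Proof ideas}

In a smallest counterexample $\G$, deleting any vertex destroys at least three colours. By~\eqref{eq:count}, this can only happen if $F(\G)$ has at least $n+2$ edges, and so $F(\G)$ has several cycles. But at most one of them can be a triangle, and the vertex set of any longer cycle is itself a counterexample.

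\subsection{Proof of Theorem~\ref{th:K4}}

The last two assertions are the content of the following lemmas.

\begin{lemma}\label{lm:triangle}
If $\G$ is a star-coloured complete graph with no rainbow $K_4$, then $F(\G)$ contains at most one triangle.
\end{lemma}

\begin{lemma}\label{lm:long}
If $\G$ is a star-coloured complete graph and $Q$ is a cycle of length $m\ge4$ in $F(\G)$, then $\G[V(Q)]$ has at least $2m-2$ colours.
\end{lemma}

We first deduce the theorem, and prove the lemmas in the next subsection.

\begin{proof}[Proof of Theorem~\ref{th:K4}]
In view of Lemma~\ref{lm:lowerK4}, we need only the upper bound. We show by induction on $n\ge2$ that a star-coloured $K_n$ with no rainbow $K_4$ has at most $2n-3$ colours. For $n\in\{2,3\}$ this holds because $\binom n2=2n-3$.

Let $n\ge4$, and suppose that $\G$ is a star-coloured $K_n$ with no rainbow $K_4$ and at least $2n-2$ colours. By induction, each $\G-v$ has at most $2n-5$ colours, so~\eqref{eq:count} gives
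$$
e(F(\G))\ge(n-1)(2n-2)-n(2n-5)=n+2.
$$
By Lemma~\ref{lm:triangle}, we can delete at most one edge from $F(\G)$ to obtain a triangle-free graph $F'$. As $F'$ has $n$ vertices and more than $n$ edges, it contains a cycle. Let $Q$ be a shortest one, of length $m\ge4$. Since $Q$ has no chord in $F'$ and $e(F')>n$, we have $m<n$. Now $\G[V(Q)]$ has at most $2m-3$ colours by induction, and at least $2m-2$ colours by Lemma~\ref{lm:long}, a contradiction.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lm:triangle} and~\ref{lm:long}}

\begin{proof}[Proof of Lemma~\ref{lm:triangle}]
Suppose that $T$ and $T'$ are the vertex sets of distinct triangles in $F(\G)$. Let $X:=T\setminus T'$, $Y:=T'\setminus T$ and $r:=|X|=|Y|$, so $1\le r\le3$.

Let $v\in X$. The $K_4$ on $T'\cup\{v\}$ is not rainbow and the edges inside $T'$ are single, so two edges from $v$ to $T'$ have the same colour. Both of them end in $Y$, because the edges inside $T$ are single. Thus each $v\in X$ lies in two $X$--$Y$ edges whose colour has $v$ as its only centre, and by symmetry so does each $v\in Y$. No edge is obtained in this way from both of its ends. Hence $4r\le|X||Y|=r^2$, which is false for $1\le r\le3$.
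\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:long}]
For each colour appearing on a chord of $Q$, mark one of its centres. Every chord then has a marked end, so any two unmarked vertices of $Q$ are consecutive on $Q$. As $m\ge4$, at most two vertices of $Q$ are unmarked. So the chords use at least $m-2$ colours. The edges of $Q$ are single, so they contribute $m$ further colours.
\end{proof}

\section{Cycles: proof of Theorem~\ref{th:cycle}}\label{sec:cycles}

Indices on a cycle are taken modulo its length. The first lemma is a special case of~\cite[Lemma~3]{Li}, and we include its proof.

\begin{lemma}\label{lm:insert}
Let $Q=u_1\dots u_m$ be a rainbow cycle in a star-coloured complete graph, and let $v\notin V(Q)$. Suppose that no rainbow cycle has vertex set $V(Q)\cup\{v\}$. Then either all edges from $v$ to $Q$ have the same colour or, after possibly reversing $Q$, we have $c(vu_i)=c(u_iu_{i+1})$ for all $i$.
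\end{lemma}

\begin{proof}
Inserting $v$ between $u_i$ and $u_{i+1}$ does not give a rainbow cycle. So for each $i$, one of the following holds:
$$
\text{(a) } c(vu_i)=c(u_{i-1}u_i),\qquad
\text{(b) } c(vu_i)=c(vu_{i+1}),\qquad
\text{(c) } c(vu_{i+1})=c(u_{i+1}u_{i+2}).
$$
If (b) holds for all $i$, we are done. Otherwise, after possibly reversing $Q$, there is $j$ with $c(vu_j)=c(u_ju_{j+1})$. For $i=j$, (a) fails because $Q$ is rainbow, and (b) fails because $c(vu_j)$ has centre $u_j$. So (c) holds, and we can repeat the argument with $j+1$ in place of $j$.
\end{proof}

The next lemma gives both the upper bound and the extremal structure.

\begin{lemma}\label{lm:core}
Let $n\ge k\ge3$ and let $\G$ be a star-coloured $K_n$ with no rainbow $C_k$. Then there is a vertex set $B$ with $1\le|B|\le k-1$ such that each $v\notin B$ is a centre of exactly one colour $c_v$, and every edge from $v$ to $B$ has colour $c_v$.
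\end{lemma}

\begin{proof}
\textbf{Case 1: $\cen(v)\le1$ for every vertex $v$.}
Direct each edge away from a centre of its colour. In the resulting tournament, consecutive arcs of a directed cycle have different colours, so directed cycles are rainbow. Let $B$ be the last strongly connected component, so that all arcs between $B$ and its complement point into $B$. Theorem~\ref{th:Moon} gives $|B|\le k-1$. Each $v\notin B$ is a centre of every colour that it sends to $B$, and $\cen(v)\le1$, so $B$ is as required.

\medskip\noindent
\textbf{Case 2: $\cen(x)\ge2$ for some vertex $x$.}
Two edges with different colours centred at $x$ span a rainbow triangle, so $k\ge4$. Among the rainbow cycles through $x$ of length at most $k-1$, let $Q=u_1\dots u_m$ be a longest one, where $u_1=x$. As $\G$ has no rainbow $C_k$,
\begin{equation}\label{eq:max}
\text{no rainbow cycle of length $m+1$ passes through $x$.}
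\end{equation}
Set $B:=V(Q)$. By~\eqref{eq:max}, Lemma~\ref{lm:insert} applies to every vertex outside $B$.

\begin{claim}\label{cl:mono}
Each $v\notin B$ sends only one colour to $B$.
\end{claim}

\begin{proof}[Proof of claim]
If not, then by Lemma~\ref{lm:insert} we may assume that $c(vu_i)=c(u_iu_{i+1})=:\alpha_i$ for all $i$. So $u_i$ is the only centre of $\alpha_i$. Take an edge $xy$ whose colour $\gamma$ is centred at $x$ and differs from $\alpha_1$. Then $\gamma$ does not appear on $Q$. If $y\notin B$, then Lemma~\ref{lm:insert} implies that all edges from $y$ to $B$ have colour $\gamma$, which is impossible since $x$ is a centre of $\gamma$. So $y=u_j$ for some $3\le j\le m-1$. But now the cycle
$$
v\,u_{j-1}u_{j-2}\dots u_1\,u_ju_{j+1}\dots u_m\,v
$$
has colours $\alpha_{j-1},\dots,\alpha_1,\gamma,\alpha_j,\dots,\alpha_m$, contradicting~\eqref{eq:max}.
\end{proof}

For $v\notin B$, let $c_v$ be the colour given by Claim~\ref{cl:mono}. Since $|B|\ge3$, its only centre is $v$. Suppose that $v$ is a centre of another colour, which appears on an edge $vw$. Then $w\notin B$. The colours $c_v$, $c(vw)$ and $c_w$ are distinct, and each has a centre outside $B$, so none of them appears on $Q$. Replacing the path $u_1u_2u_3$ in $Q$ by $u_1vwu_3$ therefore contradicts~\eqref{eq:max}.
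\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cycle}]
Lemma~\ref{lm:lowercycle} deals with the $k$-standard colourings. Let $\G$ be any star-coloured $K_n$ with no rainbow $C_k$. Take $B$ from Lemma~\ref{lm:core}, and let $A:=V(\G)\setminus B$ and $b:=|B|$. Every edge meeting $A$ has colour $c_v$ for an end $v\in A$ of that edge. The function $\binom b2-b$ increases by $b-1$ when $b$ increases by one. Hence
$$
|C(\G)|\le n-b+\binom b2\le n-(k-1)+\binom{k-1}{2}=n+\binom{k-2}{2}-1.
$$

Suppose that equality holds throughout. Then the colours $c_v$ are distinct, the edges inside $B$ are single, and either $b=k-1$ or $(k,b)=(3,1)$. Direct each edge inside $A$ away from the end $v$ for which it has colour $c_v$. The resulting tournament has no directed $k$-cycle, as such a cycle would be rainbow. So if $b=k-1$, then $\G$ is $k$-standard. If $(k,b)=(3,1)$, then the tournament is transitive, and moving its sink from $A$ to $B$ shows that $\G$ is $3$-standard.
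\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclude}

The lemmas of Section~\ref{sec:K4} give a little more than Theorem~\ref{th:K4}.

\begin{corollary}\label{cor:degenerate}
Let $n\ge3$ and let $\G$ be a star-coloured $K_n$ with no rainbow $K_4$. Then $\G$ has at most $n$ single edges, and some vertex $v$ satisfies $\cen(v)\le2$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:K4} and Lemma~\ref{lm:long}, every cycle in $F(\G)$ is a triangle. So by Lemma~\ref{lm:triangle} there is at most one cycle, and $e(F(\G))\le n$. Therefore $\sum_v\cen(v)=|C(\G)|+e(F(\G))\le3n-3$.
\end{proof}

If $\G$ has exactly $2n-3$ colours, then the vertex $v$ in Corollary~\ref{cor:degenerate} has $\cen(v)=2$, and $\G-v$ has exactly $2(n-1)-3$ colours. So every extremal colouring for $K_4$ can be grown from one edge by adding vertices one at a time, each bringing exactly two new colours. The classification of these colourings, left open in~\cite{LMMSSW}, thus reduces to the following.

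\begin{problem}
Given an extremal star-colouring of $K_{n-1}$ for $K_4$, describe its extensions to a star-colouring of $K_n$ that use two new colours and contain no rainbow $K_4$.
\end{problem}

\end{document}
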